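\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Lachlan's problem for stable theories with NDOP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{\mathfrak C}
\def\cbar{\bar{c}}
\def\dbar{\bar{d}}
\def\phi{\varphi}
\def\tp{{\rm tp}}
\def\stp{{\rm stp}}
\def\acl{{\rm acl}}
\def\dcl{{\rm dcl}}
\def\Cb{{\rm Cb}}
\def\ind{\mathrel{\downarrow}}
\def\nind{\mathrel{\not\downarrow}}
\def\<{\langle}
\def\>{\rangle}
\def\bp{\noindent{\bf Proof.}\quad}
\def\ep{\hfill$\Box$\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}

\begin{document}
\maketitle

\begin{abstract}
We prove that a countable, stable theory without the dimensional order
property has either one or infinitely many countable models, and that in
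the first case it is $\omega$-stable.  The main step is to show that in such
a theory every regular type of ordinal $U$-rank is nonorthogonal to a
finite set.
\end{abstract}

\section{Introduction}

In a superstable theory every type is free over a finite set, and this gives
considerable control over the countable models.  Lachlan proved that a
countable superstable theory has either one or infinitely many countable
models \cite{La1}, and that it is $\omega$-stable if it has only one
\cite{La2}.  Whether stability suffices for the first conclusion is known as
Lachlan's problem.  That it suffices for the second was Lachlan's conjecture,
which was refuted by Hrushovski's $\aleph_0$-categorical pseudoplane.

Lachlan's problem has a positive answer for unions of pseudo-superstable
theories \cite{Ts}, for one-based theories \cite{Pi1}, for finitely based
theories \cite{Hr}, and for theories with no dense forking chains
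\cite{HLPTW}.  Herwig \cite{He} built a small stable theory with a type of
infinite weight, so the usual weight argument cannot be run from smallness
alone.  A counterexample has been put forward by Sudoplatov \cite{Su}; we
neither use nor assess it here, and refer to \cite{PT} for a survey.  We
answer both of Lachlan's questions positively on the structure side of one of
the main dividing lines of \cite{Sh}:

\begin{Definition} \label{ndop}
{\em An {\em a-model\/} is an $\aleph_1$-saturated model.  An
{\em independent triple\/} consists of a-models $M_0\preceq M_1,M_2$ with
$M_1\ind_{M_0}M_2$.  A countable stable theory has {\em NDOP\/} if, for every
independent triple, every nonalgebraic type over an a-prime model over
$M_1\cup M_2$ is nonorthogonal to $M_1$ or to $M_2$.  Otherwise it has the
{\em dimensional order property\/} (DOP).
}
\end{Definition}

Theorem~\ref{main} asserts that a countable stable theory with NDOP and
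finitely many countable models is $\aleph_0$-categorical and $\omega$-stable.
Thus every counterexample to either question has DOP.  We do not settle
Lachlan's problem for theories with DOP.

The strategy of reducing these questions to the `finite coding' of a type,
that is, to its nonorthogonality to a finite set, is Hrushovski's \cite{Hr}.
The type we code is minimal with respect to the ideal of superstable formulas,
and was constructed by Laskowski and Shelah \cite{LS2}.  For shallow theories
finite coding follows from the work of the same authors on decompositions
\cite{LS1}: a type is then nonorthogonal to a finite part of its own domain.
This fails for deep theories, already for infinitely many refining equivalence
relations with infinite splitting.  What is new here is Theorem~\ref{code},
which obtains finite coding for regular types of ordinal rank from NDOP alone.
The other ingredients are proved as well, in the forms that we need.

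{\bf Everywhere below, $T$ is a complete, countable, stable theory, and we
work in the expansion by imaginaries of a monster model $\C$.}  Our references
for stability theory are \cite{Sh} and \cite{Pi2}.  Lower case letters denote
finite tuples.  A stationary type $p$ is identified with its global nonforking
extension.  It is {\em based on\/} $A$ if it does not fork over $A$, and $p|B$
is its restriction to $\acl(B)$.  We write $p\perp B$ if $p$ is orthogonal to
every strong type over $B$.

\section{Ranked types and critical types}

We begin by collecting the standard properties of orthogonality and rank that
will be used.

\begin{Fact} \label{orth}
Let $p$ and $q$ be stationary types based on $A$.
\begin{enumerate}
\item If $p\perp E$ and $A\ind_E F$, then $p\perp E\cup F$.
\item If $\sigma$ is an automorphism fixing $\acl(E)$ and
$\sigma A\ind_E A$, then $p\perp E$ if and only if $p\perp\sigma p$.
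\item If $p\not\perp q$, then for some $n$ the types $p^{(n)}|A$ and
$q^{(n)}|A$ have realizations that are dependent over $A$.  When $A$ is an
a-model one can take $n=1$.
\item If $p\perp\stp(a/E)$ and $p\perp\stp(b/Ea)$, then $p\perp\stp(c/E)$ for
every $c\in\acl(Eab)$.
\item If $p$ is regular, then it has weight one, and any two types
nonorthogonal to $p$ are nonorthogonal to each other.
\end{enumerate}
\end{Fact}

Call a type {\em ranked\/} if its $U$-rank is an ordinal, or equivalently if
it begins no infinite chain of forking extensions.  For the last clause of the
following, see \cite[Section 5.2]{Wa}.

\begin{Fact} \label{rank}
Extensions and nonforking restrictions of ranked types are ranked.  Suppose
that $\tp(a/E)$ is ranked.
\begin{enumerate}
\item If $\tp(b/Ea)$ is ranked, then so is $\tp(c/E)$ for every
$c\in\acl(Eab)$.
\item For every $F\supseteq E$ there is a finite $m$ from $F$ with
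$a\ind_{Em}F$.
\item $\tp(a/E)$ has finite weight.
\end{enumerate}
\end{Fact}

\begin{Lemma} \label{internal}
Let $p$ be a ranked stationary type based on $A$, and suppose
$p\not\perp\stp(d/B)$.  Then there is $d'\in\acl(Bd)$ such that $\stp(d'/B)$
is ranked and nonorthogonal to $p$.

Moreover, there are a set $F\supseteq B$ with $d'\ind_B F$, automorphisms
$\tau_1,\dots,\tau_l$ fixing $\acl(B)$ with $\tau_iA\subseteq F$, and
realizations $c_i$ of $\tau_i(p|A)$ such that $d'\in\dcl(Fc_1\dots c_l)$.
\end{Lemma}

\bp  After moving $d$ over $\acl(B)$, there are $D\supseteq A\cup B$ and $c$
realizing $p|D$ with $d\ind_B D$ and $c\nind_D d$.  Let
$C=\Cb(\stp(cD/Bd))\subseteq\acl(Bd)$.  Since $c\ind_{DC}d$, there is a finite
$d'$ from $C$ with $c\nind_D d'$.  Thus $p\not\perp\stp(d'/B)$.

Now $d'$ is definable over a finite part $\<c_iD_i:1\le i\le l\>$ of a Morley
sequence in $\stp(cD/Bd)$.  Each $D_i$ is independent from $d$ over $B$, and
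the $D_i$ are independent over $Bd$.  So $F=\bigcup_i D_i$ is independent from
$d$ over $B$, which gives the second assertion.  By Fact~\ref{rank},
$\tp(d'/F)$ is ranked, hence so is $\tp(d'/B)$.
\ep

The next lemma says that if a ranked type $p$ is nonorthogonal to $B$, then a
single type is based both on the domain of $p$ and on $B$, up to finitely many
parameters.

\begin{Lemma} \label{common}
Let $p$ be a ranked stationary type based on $A$, let $p\not\perp B$, and let
$N$ be a model containing $A\cup B$.  Then there are $n\in\omega$, a finite
$m$ from $N$, a realization $\cbar$ of $p^{(n)}|N$, and
$y\in\acl(m\cbar)\setminus N$ such that $s=\tp(y/N)$ is based on $Am$ and is
based on $Bm$.  Furthermore, $s\not\perp p$.
\end{Lemma}

\bp  By Lemma~\ref{internal} there is a ranked strong type $q$ over $B$ with
$q\not\perp p$.  Choose $\cbar$ and $\dbar$ realizing $p^{(n)}|N$ and
$q^{(n)}|N$ with $\cbar\nind_N\dbar$, and choose
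$y\in\Cb(\stp(\dbar/N\cbar))\setminus N$.  Then $y\in\acl(N\cbar)$, so
$s\not\perp p$.

As $y$ is definable over a Morley sequence in $\stp(\dbar/N\cbar)$, it is
definable over finitely many realizations of $q|B$.  Hence $\tp(y/B)$ is
ranked.  By Fact~\ref{rank}(2) we can choose a finite $m$ from $N$ such that
$y\ind_{Bm}N$ and $y\in\acl(m\cbar)$.  The latter implies $y\ind_{Am}N$.
\ep

A formula $\phi(x,e)$ is {\em superstable\/} if $\tp(a/e)$ is ranked for each
of its solutions $a$.  By Fact~\ref{rank} this depends only on the set
defined, and $e$ may be replaced by any larger set of parameters.  The
superstable formulas in a given variable form an automorphism invariant ideal
containing the algebraic formulas.  A stationary type is {\em superstable\/}
if its global extension contains a superstable formula.

\begin{Definition} \label{critical}
{\em A nonalgebraic stationary type $p$ is {\em critical\/} if
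\begin{enumerate}
\item $p$ is based on a set $A$ such that every stationary forking extension
of $p|A$ is superstable; and
\item $p$ is orthogonal to every superstable type.
\end{enumerate}
}
\end{Definition}

A critical type is ranked by (1) and regular by (1) and (2).  Its conjugates
are also critical.  In the terminology of \cite{LS2} these are the types that
are minimal for, and foreign to, the ideal of superstable formulas, and their
existence is proved there.  We include a short proof by the same minimization
of local ranks.

\begin{Proposition} \label{exists}
If $T$ is not superstable, then it has a critical type.
\end{Proposition}

\bp  Let $\<\Delta_n:n\in\omega\>$ list the finite sets of formulas
$\delta(x,y)$, where $x$ is a variable for which $x=x$ is not superstable, and
write $R_n$ for the local rank $R(-,\Delta_n,\aleph_0)$.  Let $\phi_0$ be
$x=x$.  Given $\phi_n$, choose $\phi_{n+1}$ of least $R_n$-rank among the
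formulas over $\C$ that imply $\phi_n$ and are not superstable.  As the
superstable formulas form an ideal, some global type $p$ contains every
$\phi_n$ and no superstable formula.  Let $A$ be a countable model that
contains the parameters of all the $\phi_n$ and on which $p$ is based.

Any complete extension of $p|A$ containing no superstable formula has
$R_n$-rank equal to $R_n(\phi_{n+1})$ for every $n$.  This includes $p|A$
itself, so such an extension is nonforking.  Thus (1) holds.

Suppose that (2) fails.  Then there are a model $N\supseteq A$, a realization
$c$ of $p|N$, and a tuple $d$ satisfying a superstable formula $\psi(y)$ over
$N$, such that $c\nind_N d$.  For some $n$ there is a formula $\theta(x,y)$
over $N$, implying $\phi_{n+1}(x)$, such that $\theta(c,d)$ holds and
$R_n(\theta(x,d))<R_n(\phi_{n+1})$.

For each $k$ the condition $R_n(\theta(x,y))\ge k$ is type-definable in $y$.
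So, strengthening $\psi$ within $\tp(d/N)$, we may assume that
$R_n(\theta(x,d'))<R_n(\phi_{n+1})$ for every $d'$ satisfying $\psi$.  Each of
these formulas $\theta(x,d')$ is superstable by the choice of $\phi_{n+1}$.
By Fact~\ref{rank}(1), $\exists y(\psi(y)\wedge\theta(x,y))$ is superstable.
But this formula belongs to $p$.
\ep

\begin{Lemma} \label{separate}
Let $p$ be critical and let $E$ be finite.
\begin{enumerate}
\item If $\tp(d/E)$ is isolated, then $p\perp\stp(d/E)$.
\item If $p\not\perp E$, then there is a ranked strong type $q$ over $E$ that
is nonorthogonal to $p$, but is orthogonal to every critical type that is
orthogonal to $p$.
\end{enumerate}
\end{Lemma}

\bp  (1) If not, take $d'\in\acl(Ed)$ as in Lemma~\ref{internal}.  Then
$\tp(d'/E)$ is both isolated and ranked, so a formula isolating it is
superstable.  This contradicts Definition~\ref{critical}(2).

(2) Apply Lemma~\ref{internal} with $B=E$ and with $A$ as in
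Definition~\ref{critical}, and let $q=\stp(d'/E)$.  Each $\tau_ip$ is
nonorthogonal to $p$: by Fact~\ref{orth}(2), both are nonorthogonal to a third
conjugate that is independent from them over $E$.  Let $p'$ be critical with
$p'\perp p$.  Each $\stp(c_i/Fc_1\dots c_{i-1})$ is either parallel to
$\tau_ip$ or superstable, so is orthogonal to $p'$.  By Fact~\ref{orth}(4),
$p'$ is orthogonal to $\stp(d'/F)$, which is parallel to $q$.
\ep

\section{Towers and finite coding}

A set $C$ is {\em a-atomic\/} over $U$ if for every finite $c$ from $C$ there
is a countable $U_0\subseteq U$ with $\stp(c/U_0)\vdash\tp(c/U)$.  We use the
following facts from Chapter IV of \cite{Sh} without comment.  There is an
a-prime model over any set $U$, and it is a-atomic over $U$.  If $C$ is
a-atomic over $U$ and $C'$ is a-atomic over $U\cup C$, then $C\cup C'$ is
a-atomic over $U$.  If $C$ is countable and a-atomic over $U$, then $\tp(C/U)$
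is realized in every a-model containing $U$; in particular, $C$ lies in some
a-prime model over $U$.  The next lemma is also standard.

\begin{Lemma} \label{atomic}
\begin{enumerate}
\item Suppose that $M\subseteq U$ is an a-model, $X\ind_M U$, and $C$ is
a-atomic over $U$.  Then $C$ is a-atomic over $U\cup X$, and $X\ind_M UC$.
\item Suppose that $(M_0,M_1,M_2)$ and $(M_0',M_1',M_2')$ are independent
triples with $M_i\subseteq M_i'$ and $M_0'\ind_{M_0}M_1M_2$.  Then any set
that is a-atomic over $M_1\cup M_2$ is a-atomic over $M_1'\cup M_2'$.
\end{enumerate}
\end{Lemma}

\bp  Write $U\le U'$ if $U\subseteq U'$ and, for all finite $x$ from $U'$ and
countable $U_0\subseteq U$, $\stp(x/U_0)$ is realized by a tuple from $U$.  In
this case $\stp(c/U_0)\vdash\tp(c/U)$ implies $\stp(c/U_0)\vdash\tp(c/U')$,
since the parameters of a formula splitting $\stp(c/U_0)$ can be moved into
$U$.  In particular, $c\ind_U U'$.  So it suffices to prove $U\le U\cup X$ in
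(1) and $M_1\cup M_2\le M_1'\cup M_2'$ in (2).  Both rest on this remark:

\medskip
$(*)$ If $M$ is an a-model, $Y$ and $F$ are countable, and $Y\ind_E F$ for
some $E\subseteq M$, then $\stp(Y/F)$ is realized in $M$.
\medskip

\noindent
Indeed, we may assume $E$ is countable.  Choose a countable $E'$ with
$E\subseteq E'\subseteq M$ and $F\ind_{E'}M$, and realize in $M$ the
nonforking extension of $\stp(Y/E)$ to $E'$.

Part (1) is immediate from $(*)$.  For (2), take countable $U_i\subseteq M_i$
and finite $x_i$ from $M_i'$, for $i=1,2$.  Choose a countable
$Y\subseteq M_0'$ with $x_1U_1\ind_Y x_2U_2$.  We move $Yx_1x_2$ by three
automorphisms fixing $\acl(U_1U_2)$, each provided by $(*)$.  As
$Y\ind_{M_0}U_1U_2$, we first arrange that $Y\subseteq M_0$.  As
$x_2\ind_{YU_2}YU_1U_2$, we next fix $Y$ and move $x_2$ into $M_2$.  As
$x_1\ind_{YU_1}YU_1U_2x_2$, we finally fix $Yx_2$ and move $x_1$ into $M_1$.
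\ep

\begin{Definition}
{\em Let $D_0,\dots,D_l$ be a-models contained in an a-model $N$.  An
{\em enlargement\/} is a sequence of a-models $D_t'\supseteq D_t$ ($t\le l$)
that is independent over $N$ and satisfies $D_t'\ind_{D_t}N$ for each $t$.
Its {\em support\/} is $N\cup\bigcup_t D_t'$.  We say that
$D_0,\dots,D_l$ {\em control\/} $N$ if, for every enlargement, every
nonalgebraic stationary type based on a set that is a-atomic over the support
is nonorthogonal to some $D_t'$.
}
\end{Definition}

\begin{Lemma} \label{absorb}
Suppose that $D_0,\dots,D_l$ control $N$.
\begin{enumerate}
\item Every countable set is a-atomic over the support of some enlargement.
\item Every stationary type nonorthogonal to $N$ is nonorthogonal to some
$D_t$.
\end{enumerate}
\end{Lemma}

\bp  (1) If one enlargement is termwise contained in another, then a set that
is a-atomic over the first support is a-atomic over the second.  This follows
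by applying Lemma~\ref{atomic}(1) to one term at a time.

Fix a countable set $C$.  We construct increasing enlargements
$\<D_t^\alpha:t\le l\>$, with supports $U^\alpha$, and increasing a-models
$N^\alpha\supseteq U^\alpha$.  Start with $D_t^0=D_t$ and $N^0=N$.  At each
later stage $N^\alpha$ is taken to be a-prime over
$U^\alpha\cup\bigcup_{\beta<\alpha}N^\beta$, so it is a-atomic over
$U^\alpha$.  At a limit $\alpha$, extend the sets
$\bigcup_{\beta<\alpha}D_t^\beta$ one after another to a-models, each
independent over that union from everything chosen so far.

Suppose that $N^\alpha$ is given and that some $c\in C$ is not in $N^\alpha$.
By hypothesis $\tp(c/N^\alpha)\not\perp D_t^\alpha$ for some $t$.  By
Fact~\ref{orth}(3) there is $d$ with $d\ind_{D_t^\alpha}N^\alpha$ and
$c\nind_{N^\alpha}d$.  Let $D_t^{\alpha+1}$ be an a-model containing
$D_t^\alpha d$ and independent from $N^\alpha$ over $D_t^\alpha$, and leave
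the other terms unchanged.  Then $C\nind_{N^\alpha}N^{\alpha+1}$.  Since $C$
and $T$ are countable, this cannot continue for $\omega_1$ steps.  Hence
$C\subseteq N^\alpha$ for some $\alpha$.

(2) Suppose that $r\perp D_t$ for all $t$, and let $c$ be any tuple.  Take any
$F\supseteq N$ on which $r$ is based with $c\ind_N F$, and any $x$ realizing
$r|F$.  By (1), $c$ is a-atomic over the support $U$ of an enlargement.
Moving $U$ over $Nc$, we may assume $U\ind_N F$.  The $D_t'$ are independent
over $F$ and their types over $F$ are orthogonal to $r$, so $xF\ind_N U$.  By
Lemma~\ref{atomic}(1), $xF\ind_N c$.  Thus $r\perp\tp(c/N)$.
\ep

\begin{Definition}
{\em A {\em tower\/} is a finite or infinite sequence of pairs of a-models
$\<N_n,D_n\>$, together with a {\em parent\/} $\pi(n)<n$ for each $n>0$, such
that $N_0=D_0$ and, for $n>0$,
\begin{enumerate}
\item $D_{\pi(n)}\subseteq D_n$ and $D_n\ind_{D_{\pi(n)}}N_{n-1}$; and
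\item $N_n$ is a-prime over $N_{n-1}\cup D_n$.
\end{enumerate}
The function $\pi$ makes the set of indices into a tree with root $0$, whose
elements we call {\em nodes}.  For an infinite tower,
$N_\omega=\bigcup_n N_n$.
}
\end{Definition}

\begin{Lemma} \label{tower}
Assume NDOP, and let $\<N_n,D_n:n\le l\>$ be a tower.
\begin{enumerate}
\item Every stationary type nonorthogonal to $N_l$ is nonorthogonal to some
$D_t$.
\item Every countable set is contained in the last model of some finite tower
extending the given one.
\item $N_l$ is a-atomic over any $W$ with
$\bigcup_{t\le l}D_t\subseteq W\subseteq N_l$.
\end{enumerate}
\end{Lemma}

\bp  (1) Let $N$ be a-prime over an independent triple $(M_0,M_1,M_2)$.  We
check that $M_1,M_2$ control $N$.  For any enlargement, $(M_0,M_1',M_2')$ is
an independent triple, and $N$ is a-atomic over $M_1'\cup M_2'$ by
Lemma~\ref{atomic}(1).  So a countable set that is a-atomic over the support
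lies in an a-prime model over $M_1'\cup M_2'$, and NDOP applies.

By Lemma~\ref{absorb}(2), a type nonorthogonal to $N$ is nonorthogonal to
$M_1$ or to $M_2$.  Now use induction and the triples
$(D_{\pi(n)},N_{n-1},D_n)$.

(2) Let $\<D_t':t\le l\>$ be an enlargement of $D_0,\dots,D_l$ in the sense of
$N_l$, with support $U$.  Extend the tower by adjoining the $D_t'$ in turn,
giving $D_t'$ the parent $t$.  This is legitimate by Lemma~\ref{atomic}(1):
inductively, the model reached before $D_t'$ is adjoined is a-atomic over
$N_l\cup\bigcup_{s<t}D_s'$, hence is independent from $D_t'$ over $D_t$.

If $C$ is countable and a-atomic over $U$, then after moving the extended
tower by an automorphism fixing $U$, its last model contains $C$.  Together
with (1), this shows that $D_0,\dots,D_l$ control $N_l$.  Then
Lemma~\ref{absorb}(1) shows that the same remark applies to every countable
$C$.

(3) By induction and Lemma~\ref{atomic}(1), $N_l$ is a-atomic over
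$\bigcup_t D_t$.  Choose $N'\preceq N_l$ a-prime over $W$.  It suffices to
show that $N'=N_l$.  If $c\in N_l\setminus N'$, then by (1) and
Fact~\ref{orth}(3) there are $t$ and $d$ with $d\ind_{D_t}N'$ and
$c\nind_{N'}d$.  But Lemma~\ref{atomic}(1) gives $d\ind_{D_t}N_l$.
\ep

For infinite towers the analogue of (1) can fail.  The following substitute is
enough for us.  It matters that the set $B$ lies inside $N_\omega$, and not
merely inside an a-prime model over it.

\begin{Proposition} \label{sides}
Assume NDOP.  Let $\<N_n,D_n:n\in\omega\>$ be a tower, and let
$\omega=I_1\cup I_2$, where each $I_i$ contains $0$ and is closed under $\pi$.
If $p$ is a nonalgebraic stationary type based on $N_\omega$, then there are
$i\in\{1,2\}$ and $B\subseteq N_\omega$ such that $p\not\perp B$ and
$$B\ind_{N_{n-1}}D_n\quad\hbox{for every } n\notin I_i.$$
\end{Proposition}

\bp  Put $I_0=I_1\cap I_2$.  We define a-models $M_i^n\preceq N_n$ for
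$i=0,1,2$, beginning with $M_i^0=N_0$.  If $n\notin I_i$, let
$M_i^n=M_i^{n-1}$.  If $n\in I_0$, let $M_0^n$ be a-prime over
$M_0^{n-1}\cup D_n$.  If $i\in\{1,2\}$ and $n\in I_i$, let $M_i^n$ be a-prime
over $M_i^{n-1}\cup M_0^n\cup D_n$.

\medskip
\noindent{\bf Claim.}  For $n>0$, $M_i^n\ind_{M_i^{n-1}}N_{n-1}$ for each $i$,
and $(M_0^n,M_1^n,M_2^n)$ is an independent triple.
\medskip

\bp  If $n\in I_i$ then $D_{\pi(n)}\subseteq M_i^{n-1}$, so
$D_n\ind_{M_i^{n-1}}N_{n-1}$.  The first assertion now follows from
Lemma~\ref{atomic}(1), first for $i=0$ and then for $i=1,2$.

The second is proved by induction.  If $n\notin I_0$, then only one of the
three models changes, and we use the first assertion and transitivity.  If
$n\in I_0$, then the first assertion gives
$M_1^{n-1}\ind_{M_0^n}M_2^{n-1}$, and we apply Lemma~\ref{atomic}(1) twice
over the a-model $M_0^n$.
\ep

Let $B_i=\bigcup_n M_i^n$.  By the Claim, $B_1\ind_{B_0}B_2$ and
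\begin{equation} \label{free}
B_i\ind_{M_i^n}N_n\quad\hbox{for all $i$ and $n$.}
\end{equation}
Choose successively a-models $M_0\supseteq B_0$, $M_1\supseteq M_0B_1$, and
$M_2\supseteq M_0B_2$ with
$$M_0\ind_{B_0}N_\omega,\qquad M_1\ind_{M_0B_1}N_\omega,\qquad
M_2\ind_{M_0B_2}M_1N_\omega.$$
Then $(M_0,M_1,M_2)$ is an independent triple, $M_i\ind_{B_i}N_\omega$ for
each $i$, and $M_0\ind_{M_0^n}N_n$ for each $n$.

By Lemma~\ref{tower}(3), $N_n$ is a-atomic over $M_1^n\cup M_2^n$.  So by
Lemma~\ref{atomic}(2), $N_\omega$ is a-atomic over $M_1\cup M_2$.  As $p$ is
based on a countable subset of $N_\omega$, it is based on an a-prime model
over $M_1\cup M_2$.  By NDOP, $p\not\perp M_i$ for some $i\in\{1,2\}$, and
then $p\not\perp B_i$ by Fact~\ref{orth}(1).

Put $B=B_i$.  If $n\notin I_i$, then $M_i^n\subseteq N_{n-1}$, so
(\ref{free}) yields $B\ind_{N_{n-1}}D_n$.
\ep

We can now prove the coding theorem.  We build a tower that takes in the
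canonical base of $p$ one element at a time.  Along the way, finite Morley
sequences of $p$ are attached to nodes of the tower as Morley sequences of
{\em conjugates\/} of $p$.  Proposition~\ref{sides} gives a set nonorthogonal
to $p$ that is free from infinitely many of these sequences, and
Lemma~\ref{common} shows that this can happen only if $p$ was already
nonorthogonal to a finite stage.

\begin{Theorem} \label{code}
Assume NDOP.  Every ranked regular type $p$ is nonorthogonal to a finite set.
In fact, it is nonorthogonal to a finite part of a Morley sequence of $p$.
\end{Theorem}

\bp  Let $A=\acl(\Cb(p))=\{a_j:j\ge1\}$.  We construct a tower in stages.  At
the start of stage $j\ge 1$ we have a finite tower with last model $P_j$, and
a finite set $e_j$ such that
\begin{equation} \label{finite}
A\ind_{e_j}P_j.
\end{equation}
Initially $e_1=\emptyset$ and the tower consists of one a-model independent
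from $A$.

At stage $j$, first add $a_j$ to $e_j$, which preserves (\ref{finite}).  By
Lemma~\ref{tower}(2), extend the tower so that its last model, say $N_{t-1}$,
contains $A\cup e_j$.  By Lemma~\ref{tower}(1) there are a node $v<t$ and
$q\in S(D_v)$ with $q\not\perp p$.

We adjoin two nodes $u=t$ and $u=t+1$, both with parent $v$, as follows.
Using Fact~\ref{orth}(3), choose pairs $\<c_kd_k:k<j\>$, independent over
$N_{u-1}$, such that $c_k$ realizes $p|N_{u-1}$, $d_k$ realizes $q|N_{u-1}$,
and $c_k\nind_{N_{u-1}}d_k$.  Put $\cbar_u=\<c_k:k<j\>$.  When $u=t+1$, take
the whole sequence of pairs independent from $\cbar_t$ over $N_t$.  Let $D_u$
be an a-model containing $D_v$ and all the $d_k$, with
$D_u\ind_{D_v}N_{u-1}$, and let $N_u$ be a-prime over $N_{u-1}\cup D_u$.

\medskip
\noindent{\bf Claim 1.}  If $X\ind_{N_{u-1}}D_u$, then
$X\ind_{N_{u-1}}\cbar_u$.
\medskip

\bp  Working over $N_{u-1}$, we show by induction on $k$ that
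$X\ind d_{<k}$ implies $X\ind c_{<k}$, for every $X$.  Suppose
$X\ind d_{\le k}$.  Then $Xd_k\ind d_{<k}$, so $Xd_k\ind c_{<k}$, and hence
$d_k\ind Xc_{<k}$.  Since $c_k$ has weight one and forks with $d_k$, we get
$c_k\ind Xc_{<k}$.  Thus $X\ind c_{\le k}$.
\ep

Let $e_{j+1}=e_j\cup\cbar_t\cup\cbar_{t+1}$.  As $\cbar_t\cbar_{t+1}$ realizes
$p^{(2j)}|AP_je_j$, (\ref{finite}) gives $A\ind_{e_{j+1}}P_j$.  Choose an
automorphism $\sigma_j$ fixing $\acl(P_je_{j+1})$ pointwise such that
$\sigma_j(N_{t+1})\ind_{P_je_{j+1}}A$.  Replace the tower by its image under
$\sigma_j$, and let $P_{j+1}$ be its last model.  The earlier stages are not
affected, and (\ref{finite}) holds for $j+1$.  Write $t_j$ for $t$.  This
completes stage $j$.

From now on $N_n$ and $D_n$ refer to the resulting infinite tower.  Since
$\sigma_j$ fixes $a_j$ we have $a_j\in P_{j+1}$, so $A\subseteq N_\omega$.
For $u\in\{t_j,t_j+1\}$, the tuple $\cbar_u$ is fixed by $\sigma_j$.  Hence
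Claim~1 remains true, and
\begin{enumerate}
\item[(a)] $\cbar_u$ realizes $p^{(j)}|AP_j$;
\item[(b)] $\sigma_jA\cup P_j\subseteq N_{u-1}\subseteq P_{j+1}$, and
$\cbar_u\ind_{\sigma_jA}N_{u-1}$.
\end{enumerate}

\noindent{\bf Claim 2.}  The set $\{t_j,t_j+1:j\ge1\}$ contains an infinite
antichain of the tree.
\medskip

\bp  By Ramsey's theorem there is an infinite $J$ such that $\{t_j:j\in J\}$
is an antichain or a chain.  In the second case, let $j<k$ be in $J$.  Then
$t_j$ is an ancestor of $t_k$, hence of its sibling $t_k+1$.  So the sibling
$t_j+1$ of $t_j$ is not an ancestor of $t_k+1$.  Thus $\{t_j+1:j\in J\}$ is an
antichain.
\ep

Split this antichain into two infinite sets $K_1$ and $K_2$.  Let $I_i$ be the
set of nodes that neither belong to $K_i$ nor have an ancestor in $K_i$.  Then
$I_1\cup I_2=\omega$.  By Proposition~\ref{sides} and Claim~1, there are $i$
and $B\subseteq N_\omega$ such that $p\not\perp B$ and
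\begin{equation} \label{miss}
B\ind_{N_{u-1}}\cbar_u\quad\hbox{for every } u\in K_i.
\end{equation}

Apply Lemma~\ref{common} to $A$, $B$, and $N_\omega$, obtaining $n$, $m$,
$\cbar$, $y$, and $s$.  As $K_i$ is infinite, there is $j\ge n$ such that $m$
is from $P_j$ and some $u\in\{t_j,t_j+1\}$ lies in $K_i$.  Write
$\sigma=\sigma_j$.

\medskip
\noindent{\bf Claim 3.}  $\sigma s=s$.
\medskip

\bp  Let $\cbar'$ consist of the first $n$ terms of $\cbar_u$.  By (a),
$\cbar'$ and $\cbar$ have the same type over $\acl(Am)$.  So some
$y'\in\acl(m\cbar')$ realizes $s|Am$.  Since $\sigma$ fixes $m$ and $y'$, the
element $y'$ also realizes $(\sigma s)|\sigma(A)m$, and $\sigma s$ is based on
$\sigma(A)m$.  By (b) and (\ref{miss}), $\cbar'\ind_{\sigma A}N_{u-1}B$.
Hence $y'$ realizes $(\sigma s)|N_{u-1}B$.

The canonical base $S$ of $s$ is contained in both $\acl(Am)$ and $\acl(Bm)$.
Therefore
$$s|S=\stp(y'/S)=(\sigma s)|S.$$
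So the global type $\sigma s$ extends $s|S$.  Being a conjugate of $s$, it has
the same local ranks as $s$, hence as $s|S$.  Thus it is the nonforking
extension of $s|S$, which is $s$.
\ep

By Claim~3, $s$ is based on $\sigma(A)m\subseteq P_{j+1}$.  As $s\not\perp p$,
we have $p\not\perp P_{j+1}$.  By (\ref{finite}) and Fact~\ref{orth}(1),
$p\not\perp e_{j+1}$.

Finally, the tuples $\cbar_u$ from all of the stages together form an infinite
Morley sequence of $p$ over $A$, and $A$ is algebraic over any such sequence.
So $e_{j+1}$ is algebraic over a finite part of it.
\ep

\section{Applications}

It remains to count models.  The following proposition does not use NDOP.  It
is a variant of Hrushovski's argument in \cite{Hr}, and its first case is the
usual weight proof of Lachlan's theorem.

\begin{Proposition} \label{count}
If some critical type $p$ is nonorthogonal to a finite set, then $T$ has
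infinitely many nonisomorphic countable models.
\end{Proposition}

\bp  We may assume that $T$ is small, as otherwise it has $2^{\aleph_0}$
countable models.  So over every finite set the isolated types are dense and
there is a prime model.

\medskip
\noindent{\bf Case 1.}  $p\not\perp\emptyset$.
\medskip

By Lemma~\ref{separate} there is a ranked, nonisolated type
$q\in S(\emptyset)$.  Fix $k$, let $\dbar$ be a sequence of $k$ independent
realizations of $q$, and let $M$ be prime over $\dbar$.  By the Open Mapping
Theorem, every realization of $q$ in $M$ forks with $\dbar$.  But
$\tp(\dbar)$ has finite weight by Fact~\ref{rank}.  So the largest size of an
independent set of realizations of $q$ in $M$ is finite and at least $k$.
This number is an isomorphism invariant, and $k$ was arbitrary.

\medskip
\noindent{\bf Case 2.}  $p\perp\emptyset$.
\medskip

By a {\em class\/} we mean a nonorthogonality class of conjugates of $p$.  By
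Fact~\ref{orth}(5) it makes sense to say that a type is orthogonal to a class,
and by Fact~\ref{orth}(2) there are infinitely many classes.

A set $X$ {\em meets\/} a class $\rho$ if $\stp(b/E)\not\perp\rho$ for some
finite $b$ and $E$ from $X$.  By hypothesis, every class is met by some finite
set.  A countable set meets only countably many classes, since a finite tuple
cannot fork with each member of an uncountable independent set.  Call $\rho$
{\em bounded in\/} a model $M$ if $M$ meets $\rho$, and every finite subset of
$M$ is contained in a finite $E\subseteq M$ such that $\stp(b/E)\perp\rho$ for
all $b$ from $M$.  The number of classes bounded in $M$ is an isomorphism
invariant.  We show that it can be any $k\in\omega$.

Fix distinct classes $\rho_1,\dots,\rho_k$ and a finite set $E_0$ meeting each
of them.  We construct finite sets $E_{n+1}=E_n\cup b_n$ with
$\stp(b_n/E_n)\perp\rho_i$ for all $i$, dovetailing two kinds of tasks.
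\begin{enumerate}
\item For each consistent formula over some $E_l$, at some later step $n$ we
let $b_n$ be a solution whose type over $E_n$ is isolated.  This is permitted
by Lemma~\ref{separate}(1).
\item For each class $\rho\notin\{\rho_1,\dots,\rho_k\}$ that is met by some
$E_l$, fix a finite $F_\rho\subseteq E_l$ with $\rho\not\perp F_\rho$.  By
Lemma~\ref{separate}(2), fix a strong type $q_\rho$ over $F_\rho$ that is
nonorthogonal to $\rho$ and orthogonal to each $\rho_i$.  At infinitely many
later steps $n$ we let $b_n$ realize $q_\rho|E_n$.
\end{enumerate}
Each $E_l$ gives rise to countably many tasks, so all of them can be carried
out.  By the tasks of the first kind, $M=\bigcup_n E_n$ is a countable model.

By Fact~\ref{orth}(4), $\stp(b/E_n)\perp\rho_i$ for every $n$ and every $b$
from $M$.  So each $\rho_i$ is bounded in $M$.  If $\rho$ is any other class
met by $M$, then $q_\rho|E$ is realized in $M$ for every finite $E$ with
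$F_\rho\subseteq E\subseteq M$, so $\rho$ is not bounded in $M$.  Thus exactly
$k$ classes are bounded in $M$.
\ep

\begin{Theorem} \label{unsuper}
A countable, stable, unsuperstable theory with NDOP has infinitely many
nonisomorphic countable models.
\end{Theorem}

\bp  By Proposition~\ref{exists} there is a critical type.  It is ranked and
regular, so by Theorem~\ref{code} it is nonorthogonal to a finite set.  Now
apply Proposition~\ref{count}.
\ep

\begin{Theorem} \label{main}
Let $T$ be a countable, stable theory with NDOP.  If $T$ has only finitely
many countable models up to isomorphism, then $T$ is $\aleph_0$-categorical
and $\omega$-stable.
\end{Theorem}

\bp  By Theorem~\ref{unsuper}, $T$ is superstable.  A countable superstable
theory with finitely many countable models is $\aleph_0$-categorical
\cite{La1}, and an $\aleph_0$-categorical superstable theory is
$\omega$-stable \cite{La2}.
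\ep

Hrushovski's pseudoplane is stable, unsuperstable, and
$\aleph_0$-categorical.  So NDOP cannot be dropped from
Theorem~\ref{unsuper}, nor, in view of Propositions~\ref{exists}
and~\ref{count}, from Theorem~\ref{code}.

\begin{thebibliography}{99}

\bibitem{He} B. Herwig, Weight $\omega$ in stable theories with few types,
{\em J. Symbolic Logic\/} {\bf 60} (1995), 353--373.

\bibitem{HLPTW} B. Herwig, J. Loveys, A. Pillay, P. Tanovi\'c, and
F. O. Wagner, Stable theories without dense forking chains,
{\em Arch.\ Math.\ Logic\/} {\bf 31} (1992).

\bibitem{Hr} E. Hrushovski, Finitely based theories,
{\em J. Symbolic Logic\/} {\bf 54} (1989).

\bibitem{La1} A. H. Lachlan, On the number of countable models of a countable
superstable theory, in {\em Logic, Methodology and Philosophy of Science IV},
North-Holland, 1973, 45--56.

\bibitem{La2} A. H. Lachlan, Two conjectures regarding the stability of
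$\omega$-categorical theories, {\em Fund.\ Math.}\ {\bf 81} (1974).

\bibitem{LS1} M. C. Laskowski and S. Shelah, Decompositions of saturated
models of stable theories, {\em Fund.\ Math.}\ {\bf 191} (2006).

\bibitem{LS2} M. C. Laskowski and S. Shelah, A nonstructure theorem for
countable, stable, unsuperstable theories, arXiv:0711.3043.

\bibitem{Pi1} A. Pillay, Stable theories, pseudoplanes and the number of
countable models, {\em Ann.\ Pure Appl.\ Logic\/} {\bf 43} (1989).

\bibitem{Pi2} A. Pillay, {\em Geometric Stability Theory}, Oxford University
Press, 1996.

\bibitem{PT} A. Pillay and P. Tanovi\'c, The number of countable models of
first-order theories, arXiv:2508.06854.

\bibitem{Sh} S. Shelah, {\em Classification Theory}, revised edition,
North-Holland, 1990.

\bibitem{Su} S. V. Sudoplatov, {\em The Lachlan Problem}, Novosibirsk State
Technical University, 2009.

\bibitem{Ts} A. Tsuboi, Countable models and unions of theories,
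{\em J. Math.\ Soc.\ Japan\/} {\bf 38} (1986).

\bibitem{Wa} F. O. Wagner, {\em Simple Theories}, Kluwer, 2000.

\end{thebibliography}

\end{document}
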